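\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{de}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newtheorem{problem}[thm]{Problem}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{\bf On sesqui-regular graphs with regular cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koolen et al.\ proved that a sesqui-regular graph with smallest eigenvalue at least $-\lambda$ and large valency satisfies $c\le\lambda^2(\lambda-1)$, unless its complement has bounded valency. They asked whether $\lambda^2$ is the correct bound. We answer this question affirmatively, for every $\lambda$, for graphs whose large maximal cliques are regular, and show that only Steiner graphs attain the bound. For $\lambda\ge5$ we also determine the graphs in this class with $c>\lambda(\lambda-1)$. We do not settle the question without the assumption on cliques.
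\end{abstract}

\section{Introduction}
Terminology that is not explained in Section 2 can be found in \cite{BH}.

Strongly regular graphs with a given smallest eigenvalue and many vertices are well understood, by a theorem of Neumaier.

\begin{thm}[{cf.\ \cite[Theorem 5.1]{N79}}]\label{neu}
For each integer $\lambda\ge2$, all but finitely many connected strongly regular graphs with smallest eigenvalue $-\lambda$ are complete multipartite graphs, Latin square graphs or Steiner graphs.
\end{thm}

Two non-adjacent vertices have $\lambda(\lambda-1)$ common neighbours in such a Latin square graph, and $\lambda^2$ in such a Steiner graph. It is natural to ask how much of this remains true when no condition is imposed on adjacent vertices. A $k$-regular graph on $v$ vertices is \emph{sesqui-regular} with parameters $(v,k,c)$ if any two vertices at distance $2$ have exactly $c$ common neighbours. Extending work of Yang and Koolen \cite{YK} on co-edge-regular graphs, Koolen, Gebremichel, Yang and Yang obtained a cubic bound on $c$.

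\begin{thm}[{cf.\ \cite[Theorem 1.5]{KGYY}}]\label{cubic}
For each integer $\lambda\ge2$ there is a number $C(\lambda)$ with the following property. If a connected sesqui-regular graph with parameters $(v,k,c)$ has smallest eigenvalue at least $-\lambda$ and $k\ge C(\lambda)$, then $c\le\lambda^2(\lambda-1)$ or $v-k-1\le\frac{(\lambda-1)^2}{4}+1$.
\end{thm}

\begin{que}[{cf.\ \cite[Remark 1.6(ii)]{KGYY}}]\label{question}
Can $\lambda^2(\lambda-1)$ be replaced by $\lambda^2$ in Theorem \ref{cubic}?
\end{que}

The case $\lambda=3$ was studied further in \cite{YGRYK}. For general $\lambda$ we know of no bound of smaller than cubic order.

We answer Question \ref{question} for all $\lambda$ under one additional hypothesis. Following Neumaier \cite{N81}, a clique is \emph{regular} if all vertices outside it have the same number of neighbours in it.

\begin{de}
For an integer $\lambda\ge2$ and a real number $\varepsilon>0$, let $\mathcal G(\lambda,\varepsilon)$ be the class of connected sesqui-regular graphs, with parameters $(v,k,c)$ say, such that
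\begin{enumerate}
\item the smallest eigenvalue is at least $-\lambda$, and $v-k-1>\frac{(\lambda-1)^2}{4}+1$;
\item every maximal clique with at least $\varepsilon k$ vertices is regular.
\end{enumerate}
\end{de}

For large valency, the second condition holds for Latin square graphs, Steiner graphs, rectangular grids, and the clique extensions of all these graphs. Nothing is assumed about the number of eigenvalues, the number of triangles on an edge, or the way in which cliques intersect.

\begin{thm}\label{main}
For each integer $\lambda\ge2$ there exist $\varepsilon>0$ and $k_0$ such that every graph in $\mathcal G(\lambda,\varepsilon)$ with $k\ge k_0$ satisfies $c\le\lambda^2$. Equality holds if and only if the graph is the block graph of a Steiner $2$-design with blocks of size $\lambda$.
\end{thm}

Such designs exist with arbitrarily many points \cite{W}, so the bound is sharp for every $\lambda$. Our second result describes the whole range above the Latin square value. The group divisible designs that occur in it are defined in Subsection \ref{designs}.

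\begin{thm}\label{class}
For each integer $\lambda\ge5$ there exist $\varepsilon>0$ and $k_0$ such that every graph in $\mathcal G(\lambda,\varepsilon)$ with $k\ge k_0$ and $c>\lambda(\lambda-1)$ is the block graph of a $(\lambda,\lambda^2-c)$-design.
\end{thm}

Both proofs use the matrix $R=A+\lambda I-NN^\top$, where $A$ is the adjacency matrix and $N$ is the incidence matrix of vertices and large cliques. Up to the term $\lambda I$, this is the special matrix of a Hoffman graph, as in \cite{WN,KGYY}. The limit theorem of Hoffman and Ostrowski used in \cite{KGYY} controls only principal submatrices of $R$ of bounded order, whereas we need to test $R$ on an entire large clique. We show that both $R$ and $R^2$ vanish on non-edges. This gives an identity for $\tr R^3$, which forces $R$ to be positive semidefinite.

Section 2 contains the definitions and some elementary facts. In Section 3 we find the large cliques and deal with graphs on $o(k^2)$ vertices. Section 4 proves that $R$ is positive semidefinite for the remaining graphs. In Section 5 we deduce Theorems \ref{main} and \ref{class}.

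\section{Definitions and Preliminaries}
\subsection{Graphs}
Graphs are finite and simple, and the eigenvalues of a graph are those of its adjacency matrix $A$. A \emph{non-edge} is a pair of distinct non-adjacent vertices. We write $I$, $J$ and $\one$ for the identity matrix, the all-ones matrix and the all-ones vector, and $\one_C$ for the characteristic vector of a set $C$. By interlacing, a graph with smallest eigenvalue at least $-\lambda$ has no induced $K_{1,\lambda^2+1}$.

\subsection{Cliques}
\begin{lem}\label{maxclique}
Let $C$ be a maximal clique in a sesqui-regular graph with parameters $(v,k,c)$. Then a vertex outside $C$ has at most $c$ neighbours in $C$, and any other maximal clique meets $C$ in at most $c$ vertices.
\end{lem}
\begin{proof}
A vertex $x\notin C$ has a non-neighbour $y\in C$, and every neighbour of $x$ in $C$ is a common neighbour of $x$ and $y$. For the second assertion, take $x$ in the other clique.
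\end{proof}

If $C$ is a regular clique, then its \emph{nexus} $\nu_C$ is the number of neighbours in $C$ of a vertex outside $C$. We put $\theta_C=|C|-1-\nu_C$.

\begin{lem}\label{regclique}
Let $C$ be a regular clique in a connected non-complete $k$-regular graph on $v$ vertices. Then $\nu_C\ge1$,
\begin{equation}\label{count}
|C|(k+1-|C|)=\nu_C(v-|C|)\qquad\text{and}\qquad A\one_C=\theta_C\one_C+\nu_C\one .
\end{equation}
The vector $\one_C-\frac{|C|}{v}\one$ is an eigenvector with eigenvalue $\theta_C$. If $D$ is a regular clique with $|D|\ne|C|$, then $\theta_D\ne\theta_C$ and $|C\cap D|=|C||D|/v$.
\end{lem}
\begin{proof}
Connectivity gives $\nu_C\ge1$. The first equation counts the edges leaving $C$, and the second restates the definition. Summing the entries of the second gives $\nu_C=(k-\theta_C)|C|/v$, which yields the eigenvector. By the first equation,
\[
\theta_C=\frac{|C|(v-k-1)}{v-|C|}-1,
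\]
and this is strictly increasing in $|C|$. So for $|D|\neq|C|$ the two eigenvectors are orthogonal, which is the last assertion.
\end{proof}

\subsection{Designs}\label{designs}
\begin{de}
A \emph{$(\lambda,j)$-design} consists of a finite set of points, a partition of the points into groups, and a family of $\lambda$-sets of points called blocks, such that
\begin{enumerate}
\item two distinct points lie in exactly one block if they are in different groups, and in no block otherwise;
\item exactly $j$ groups have more than one point, and each of these meets every block.
\end{enumerate}
Its \emph{block graph} has the blocks as vertices, two distinct blocks being adjacent if they meet.
\end{de}

A $(\lambda,0)$-design is a Steiner $2$-design, and its block graph is a \emph{Steiner graph}. A $(\lambda,\lambda)$-design is a transversal design, and its block graph is a \emph{Latin square graph}. One obtains a $(\lambda,1)$-design from a resolvable Steiner $2$-design with blocks of size $\lambda-1$ by adding a new point to all blocks of each parallel class.

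\begin{lem}\label{converse}
The block graph of a $(\lambda,j)$-design is regular and has smallest eigenvalue at least $-\lambda$. Any two disjoint blocks have exactly $\lambda^2-j$ common neighbours.
\end{lem}
\begin{proof}
If there are $w$ points, then a point in a group of size $g$ lies in $(w-g)/(\lambda-1)$ blocks. Each block has one point in each of the $j$ non-trivial groups, so the graph is regular. The matrix $A+\lambda I$ is the Gram matrix of the blocks. The common neighbours of two disjoint blocks correspond bijectively to the pairs consisting of one point from each block and not contained in a group.
\end{proof}

\section{Lines}
Fix $\lambda\ge2$. If Theorem \ref{main} or Theorem \ref{class} fails, then there is a sequence of counterexamples $G_n\in\mathcal G(\lambda,\varepsilon_n)$ with $\varepsilon_n\to0$ and valency $k_n\to\infty$. Since the class $\mathcal G(\lambda,\varepsilon)$ grows with $\varepsilon$, we may assume that $\varepsilon_nk_n\to\infty$.

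For the rest of the paper we consider an arbitrary sequence $G_n\in\mathcal G(\lambda,\varepsilon_n)$ with these three limits, and drop the index $n$. All assertions are made for sufficiently large $n$, and all $O$- and $o$-estimates are uniform over vertices and cliques. By Theorem \ref{cubic} we have $c=O(1)$.

A \emph{line} is a maximal clique with at least $\varepsilon k$ vertices. Thus every line $C$ is regular, and $1\le\nu_C\le c$. The next lemma is a version of the claw argument of Bose \cite{B}.

\begin{lem}\label{cover}
Each vertex $x$ lies on at most $\lambda^2$ lines, and these contain all but $o(k)$ of the neighbours of $x$.
\end{lem}
\begin{proof}
Suppose that $x$ lies on $\lambda^2+1$ lines. Choose from each in turn a vertex that lies on none of the others and is not adjacent to a vertex chosen before. By Lemma \ref{maxclique}, each step excludes at most $2\lambda^2c<\varepsilon k$ vertices. This produces an induced $K_{1,\lambda^2+1}$, a contradiction.

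Let $T$ be the set of neighbours of $x$ that lie on no line through $x$. Take a co-clique $\{y_1,\dots,y_p\}\subseteq T$ of maximum size, so that $p\le\lambda^2$. Every other vertex of $T$ is adjacent to some $y_i$, and at most $\binom p2c$ vertices are adjacent to two of them. By maximality of $p$, the vertices of $T$ adjacent to $y_i$ only form a clique together with $y_i$ and $x$. This clique lies in no line, so it has fewer than $\varepsilon k$ vertices. Hence $|T|\le\lambda^2\varepsilon k+\lambda^4c=o(k)$.
\end{proof}

In particular, every vertex $x$ lies on a line, and every non-neighbour of $x$ has a neighbour on that line. So $G$ has diameter $2$, every non-edge has exactly $c$ common neighbours, and $v\le k^2+1$. After passing to a subsequence we may assume that
\[
v/k^2\longrightarrow\beta\in[0,1].
\]
The case $\beta=0$ is settled by a trace estimate of Alon--Boppana type.

\begin{pro}\label{small}
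If $\beta=0$, then $c\le(\lambda-1)^2+1$.
\end{pro}
\begin{proof}
Call a line \emph{long} if it has at least $k/(2\lambda^2)$ vertices. Every vertex lies on a long line, by Lemma \ref{cover}. By \eqref{count}, a long line $C$ satisfies $k+1-|C|\le cv/|C|=o(k)$. Lemma \ref{maxclique} then shows that no vertex lies on two long lines.

As $G$ is not complete, there are two disjoint long lines $C$ and $D$. Counting the edges between them gives $\nu_D|C|=\nu_C|D|$. Since $|C|/|D|\to1$ and $\nu_C,\nu_D$ are bounded positive integers, we have $\nu_C=\nu_D=:\nu$ and $|C|=|D|$. Among the pairs in $C\times D$, only $O(k)$ are adjacent, and at most $\nu^2v=o(k^2)$ have a common neighbour outside $C\cup D$. Any remaining pair shows that $c=2\nu$.

Let $B$ be the $C\times D$ submatrix of $A$. Its row and column sums equal $\nu$. For unit vectors $u\in\mathbb R^C$ and $u'\in\mathbb R^D$ with sum zero, the quadratic form of $A$ takes the value $-2-2u^\top Bu'$ on $(u,-u')$. Hence $u^\top Bu'\le\lambda-1$. So apart from the eigenvalue $\nu^2$ on $\one$, all eigenvalues of $BB^\top$ are at most $(\lambda-1)^2$.

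Each row of $BB^\top$ has diagonal entry $\nu$, and its other entries are non-negative integers with sum $\nu^2-\nu$. Therefore
\[
(2\nu^2-\nu)|C|\le\tr\bigl((BB^\top)^2\bigr)\le\nu^4+(\lambda-1)^2\nu|C|.
\]
As $|C|\to\infty$, this gives $2\nu-1\le(\lambda-1)^2$.
\end{proof}

\section{Positivity of the special matrix}
From now until the proof of the main theorems we assume that $\beta>0$. Implied constants may depend on $\beta$.

\begin{lem}\label{sizes}
Every line has at least $(\beta-o(1))k$ vertices, every vertex lies on at least two lines, and there are $O(k)$ lines.
\end{lem}
\begin{proof}
Both factors of $|C|(k+1-|C|)$ are at most $k+1$, and by \eqref{count} their product is at least $v-k-1$. So both are at least $(\beta-o(1))k$. The other two assertions now follow from Lemma \ref{cover}.
\end{proof}

Let $N$ be the incidence matrix of vertices and lines, and put
\[
K=NN^\top,\qquad R=A+\lambda I-K.
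\]
Both $K$ and $R$ vanish on non-edges. For an edge $xy$, the entry $R_{xy}$ is $1$ minus the number of lines through $x$ and $y$. By Lemmas \ref{maxclique} and \ref{cover}, each row of $R$ has $o(k)$ non-zero entries.

\begin{lem}\label{commute}
The following statements hold.
\begin{enumerate}
\item[(i)] $\sum_{C\ni x}\nu_C=c$ for every vertex $x$, where the sum is over lines.
\item[(ii)] $RA$ vanishes on non-edges.
\item[(iii)] $R$ commutes with $A$, and $R\one=\rho\one$ for some integer $\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $c_x=\sum_{C\ni x}\nu_C$. For a non-edge $xy$ we have $(KA)_{xy}=c_x$, because the lines through $x$ are regular and do not contain $y$. From $A^2=(K+R-\lambda I)A$ we obtain
\[
c=c_x+(RA)_{xy}.
\]
Row $x$ of $RA$ has $o(k^2)$ non-zero entries, while $x$ has $(\beta+o(1))k^2$ non-neighbours. Hence $c_x=c$, and both (i) and (ii) follow.

By \eqref{count} and (i),
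\[
AK=\sum_C(\theta_C\one_C+\nu_C\one)\one_C^\top=\sum_C\theta_C\one_C\one_C^\top+cJ .
\]
This matrix is symmetric, so $A$ commutes with $K$ and with $R$. Since $G$ is connected, the eigenvalue $k$ of $A$ is simple, and so $R\one$ is a multiple of $\one$.
\end{proof}

\begin{lem}\label{eigen}
We have $RN=\rho N$, and $R^2$ vanishes on non-edges.
\end{lem}
\begin{proof}
Substituting $A=K+R-\lambda I$ into Lemma \ref{commute}(ii) gives, for every non-edge $xy$,
\begin{equation}\label{nonedge}
\sum_{D\ni y}(R\one_D)_x+(R^2)_{xy}=0 .
\end{equation}
Let $C$ be a line and $x\notin C$, and put $Z=\{z\mid R_{xz}\ne0\}$. Then $|Z|=o(k)$ and $|Z\cap C|\le c$. Delete from $C$
\begin{itemize}
\item the neighbours of $x$;
\item the vertices on a line $D\ne C$ that meets $Z$;
\item the vertices $y$ with $R_{zy}\ne0$ for some $z\in Z$.
\end{itemize}
The first set has at most $c$ elements, and the second has at most $\lambda^2c|Z|$. In the third, each $z\in Z\setminus C$ accounts for at most $c$ vertices, and each $z\in Z\cap C$ for $o(k)$ vertices. By Lemma \ref{sizes}, some $y\in C$ remains. For this $y$, equation \eqref{nonedge} reads $(R\one_C)_x=0$.

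Thus $u=R\one_C$ is supported on $C$, and its entries sum to $\rho|C|$. By \eqref{count} and Lemma \ref{commute}(iii),
\[
(A-\theta_CI)u=R(A-\theta_CI)\one_C=\rho\nu_C\one .
\]
At a vertex $x\in C$ this says that $\rho|C|-(|C|-\nu_C)u_x=\rho\nu_C$. Hence $u_x=\rho$, and $R\one_C=\rho\one_C$. The sum in \eqref{nonedge} is now zero, which proves the second assertion.
\end{proof}

Put $b=\lambda-1-\rho$. Written out entry by entry, $R\one_C=\rho\one_C$ becomes
\begin{equation}\label{meet}
\sum_{D\ni y,\ D\ne C}|C\cap D|=
\begin{cases}
b&\text{if }y\in C,\\
\nu_C&\text{if }y\notin C.
\end{cases}
\end{equation}
In particular $1\le b\le\lambda^2c$. The following theorem is the main step of the proof.

\begin{thm}\label{psd}
The matrix $R$ is positive semidefinite, and $b\le\lambda-1$.
\end{thm}
\begin{proof}
The adjacency matrix of the complement of $G$ is
\[
\overline A=J+(\lambda-1)I-K-R .
\]
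For $p=1,2$ the matrix $R^p$ vanishes on non-edges, so $\tr(\overline AR^p)=0$. We have $JR=\rho J$ and $KR=\rho K$. With $\tau=\tr K-v$, it follows that
\[
\tr R^{p+1}-(\lambda-1)\tr R^p=-\rho^p\tau\qquad(p=1,2).
\]
Subtracting $\lambda-1$ times the equation for $p=1$ from the equation for $p=2$ gives
\begin{equation}\label{third}
\tr\bigl(R\,(R-(\lambda-1)I)^2\bigr)=\rho b\tau .
\end{equation}

Let $r$ be the rank of $N$. On the column space of $N$, the matrix $R$ acts as the scalar $\rho$. On the orthogonal complement it agrees with $A+\lambda I$, so it is positive semidefinite there. The left-hand side of \eqref{third} is therefore at least $r\rho b^2$, and
\[
\rho b(\tau-rb)\ge0 .
\]
By Lemma \ref{sizes} we have $\tau\ge v=(\beta+o(1))k^2$ and $rb=O(k)$. Since $b\ge1$, we conclude that $\rho\ge0$. This proves both assertions.
\end{proof}

\section{Proofs of the main theorems}
\subsection{Intersections of lines}
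Let $\ell_1,\dots,\ell_h$ be the distinct sizes of lines, and say that a line of size $\ell_i$ has \emph{type} $i$. By Lemma \ref{regclique}, all lines of type $i$ have the same nexus $\nu_i$. Lines of different types $i$ and $j$ meet in exactly
\[
a_{ij}=\ell_i\ell_j/v\ge1
\]
vertices. Put $m_i=\nu_i-b$.

\begin{lem}\label{types}
The number $t_i$ of lines of type $i$ through a vertex does not depend on the vertex. With $t=\sum_it_i$ we have
\[
2\le t\le b+1\le\lambda\qquad\text{and}\qquad c=tb+\sum_it_im_i .
\]
\end{lem}
\begin{proof}
Let $u_i$ be the sum of the vectors $\one_C-\frac{\ell_i}{v}\one$ over the lines $C$ of type $i$. By Lemma \ref{regclique}, the vectors $u_i$ lie in distinct eigenspaces of $A$. The vector $\sum_i\ell_iu_i$ is orthogonal to $\one$, and it differs from $K\one=(k+\lambda-\rho)\one$ by a multiple of $\one$. So it is zero, and hence every $u_i$ is zero. This proves the first assertion. The inequalities follow from Lemma \ref{sizes}, equation \eqref{meet} and Theorem \ref{psd}. The formula for $c$ is Lemma \ref{commute}(i).
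\end{proof}

\begin{lem}\label{same}
We have $m_i\ge0$, and any two distinct lines of type $i$ meet in at least $m_i$ vertices.
\end{lem}
\begin{proof}
There are $w=t_iv/\ell_i$ lines of type $i$, and $w$ is of order $k$. Let $N_i$ consist of the corresponding columns of $N$, and put $M=N_i^\top N_i-\ell_iI$. Then $M$ has zero diagonal, off-diagonal entries $|C\cap D|$, and row sums $(t_i-1)\ell_i$.

For $C$ of type $i$, the lines of other types contribute $e=\sum_{j\ne i}t_ja_{ij}$ to the sum in \eqref{meet}, whatever $y$ is. Hence $N_i(M+m_iI)=(\nu_i-e)J$. Multiplying by $N_i^\top$ gives
\[
(M+\ell_iI)(M+m_iI)=(\nu_i-e)\ell_iJ .
\]
So every eigenvalue of $M$ on $\one^\perp$ is $-\ell_i$ or $-m_i$. Since $\tr M^2\le cw(t_i-1)\ell_i=O(k^2)$, the multiplicity of $-\ell_i$ is $O(1)$.

Put $\gamma=((t_i-1)\ell_i+m_i)/w=O(1)$. The matrix $\gamma J-M-m_iI$ annihilates $\one$, and its eigenvalues on $\one^\perp$ are $0$ or $\ell_i-m_i>0$. It is therefore the Gram matrix of $w$ vectors $p_C$ of bounded norm in a space of bounded dimension. For $C\ne D$,
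\[
\|p_C-p_D\|^2=2(|C\cap D|-m_i),
\]
which proves the second assertion. If $m_i\le-1$, then these vectors have pairwise distances at least $\sqrt2$. This forces $w=O(1)$, a contradiction.
\end{proof}

\begin{lem}\label{different}
If $m_i\ge1$, then $t_i\ge2$. If $i\ne j$ and $m_i\ge m_j$, then $a_{ij}\ge m_j+1$.
\end{lem}
\begin{proof}
The row sums of $M$ and Lemma \ref{same} give $(t_i-1)\ell_i\ge(t_iv/\ell_i-1)m_i$. If $m_i\ge1$, it follows that $t_i\ge2$ and
\[
\frac{\ell_i^2}{v}\ge\frac{t_i}{t_i-1}\,m_i-o(1)\ge\frac{\lambda}{\lambda-1}\,m_i-o(1)>m_i .
\]
So if $m_i\ge m_j\ge1$, then $a_{ij}^2=(\ell_i^2/v)(\ell_j^2/v)>m_j^2$. If $m_j=0$, the assertion is $a_{ij}\ge1$.
\end{proof}

\subsection{The bound on $c$}
\begin{pro}\label{fewer}
If $t<\lambda$, then $c<\lambda^2$. If moreover $\lambda\ge5$, then $c\le\lambda(\lambda-1)$.
\end{pro}
\begin{proof}
Put $s=\lambda-t\ge1$, and note that $\lambda\ge3$. Number the types so that $m_1$ is the largest of the $m_i$. If $m_1=0$, then $c=tb\le(\lambda-1)^2$. So assume that $m_1\ge1$, and hence $t_1\ge2$.

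Apply \eqref{meet} to a line of type $1$ and a vertex on it. By Lemmas \ref{same} and \ref{different},
\begin{equation}\label{budget}
b\ge(t_1-1)m_1+\sum_{j\ne1}t_j(m_j+1).
\end{equation}
Together with Lemma \ref{types} and $b\le\lambda-1$, this gives
\begin{equation}\label{bound}
c\le(t+1)(\lambda-1)+m_1-(t-t_1).
\end{equation}
From \eqref{budget} we also get $(t_1-1)m_1\le\lambda-1-(t-t_1)$, that is,
\begin{equation}\label{mone}
m_1\le1+\frac{s}{t_1-1}.
\end{equation}
Consequently
\[
c\le(\lambda-s+1)(\lambda-1)+1+s=\lambda^2-s(\lambda-2)<\lambda^2 .
\]

Now let $\lambda\ge5$. If $s\ge2$, then $c\le\lambda^2-2\lambda+4\le\lambda(\lambda-1)$. Suppose that $s=1$, so that $t\ge4$.
\begin{itemize}
\item If $t_1=t$, then $m_1=1$ by \eqref{mone}, and $c=t(b+1)\le\lambda(\lambda-1)$.
\item If $3\le t_1<t$, then \eqref{mone} gives $m_1=1\le t-t_1$.
\item If $t_1=2$, then \eqref{mone} gives $m_1\le2\le t-t_1$.
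\end{itemize}
In the last two cases \eqref{bound} yields $c\le\lambda(\lambda-1)$.
\end{proof}

\begin{pro}\label{full}
If $t=\lambda$, then $G$ is the block graph of a $(\lambda,j)$-design with $j=\lambda^2-c$.
\end{pro}
\begin{proof}
The matrix $R$ is positive semidefinite and has diagonal entries $\lambda-t=0$, so $R=0$. Thus every edge lies on exactly one line, two lines meet in at most one vertex, and $b=\lambda-1$. By \eqref{meet}, the nexus $\nu_C$ is the number of lines through a vertex $y\notin C$ that meet $C$. By Lemma \ref{same} it is at least $b$, so $\nu_C\in\{\lambda-1,\lambda\}$.

If $\nu_C=\lambda$, then $C$ meets every other line. If $\nu_C=\lambda-1$, then each vertex outside $C$ lies on exactly one line disjoint from $C$. In that case $C$ and the lines disjoint from it partition the vertex set. Every member of this partition has nexus $\lambda-1$ and determines the same partition. So being equal or disjoint is an equivalence relation on lines.

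Take the lines as points and the equivalence classes as groups. To each vertex assign the block consisting of the $\lambda$ lines through it. This is a $(\lambda,j)$-design with block graph $G$, where $j$ is the number of classes with more than one line. Each vertex lies on exactly $j$ lines of nexus $\lambda-1$, so $c=\lambda^2-j$ by Lemma \ref{commute}(i).
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{class}]
By Lemma \ref{converse}, a non-complete Steiner graph with blocks of size $\lambda$ has $c=\lambda^2$. Suppose that one of the remaining assertions fails, and take a sequence of counterexamples as in Section 3. Its members satisfy $c\ge\lambda^2$ in the case of Theorem \ref{main}. In the case of Theorem \ref{class} they satisfy $c>\lambda(\lambda-1)$, and $\lambda\ge5$.

Since $(\lambda-1)^2+1\le\lambda(\lambda-1)$, Proposition \ref{small} shows that $\beta>0$. Lemma \ref{types} and Proposition \ref{fewer} then give $t=\lambda$. By Proposition \ref{full}, $G$ is the block graph of a $(\lambda,\lambda^2-c)$-design. In particular $c\le\lambda^2$, and $G$ is a Steiner graph if equality holds. So $G$ is not a counterexample, a contradiction.
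\end{proof}

The regularity of the lines is what makes $KA$ constant on non-edges in Lemma \ref{commute}. Without it we cannot show that the row sums of $R$ agree with its row sums inside a line, and identity \eqref{third} depends on this. The following questions are left open.

\begin{problem}
\begin{enumerate}
\item Does Theorem \ref{main} hold without the assumption on cliques? Can one at least prove that $c=O(\lambda^2)$?
\item Does it hold if we assume only that, for each large maximal clique $C$, all vertices at distance $1$ from $C$ have the same number of neighbours in $C$? This would allow diameter larger than $2$.
\item Can $k_0$ and $1/\varepsilon$ be taken to be polynomial in $\lambda$?
\end{enumerate}
\end{problem}

\begin{thebibliography}{9}
\bibitem{B} R.C. Bose, Strongly regular graphs, partial geometries and partially balanced designs, \emph{Pacific J. Math.} 13 (1963), 389--419.
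\bibitem{BH} A.E. Brouwer and W.H. Haemers, \emph{Spectra of Graphs}, Springer, New York, 2012.
\bibitem{KGYY} J.H. Koolen, B. Gebremichel, J.Y. Yang and Q. Yang, Sesqui-regular graphs with fixed smallest eigenvalue, arXiv:1904.01274.
\bibitem{N79} A. Neumaier, Strongly regular graphs with smallest eigenvalue $-m$, \emph{Arch. Math.} 33 (1979), 392--400.
\bibitem{N81} A. Neumaier, Regular cliques in graphs and special $1\frac12$-designs, in: \emph{Finite Geometries and Designs}, London Math. Soc. Lecture Note Ser. 49, Cambridge University Press, 1981, 244--259.
\bibitem{W} R.M. Wilson, An existence theory for pairwise balanced designs, III: Proof of the existence conjectures, \emph{J. Combin. Theory Ser. A} 18 (1975), 71--79.
\bibitem{WN} R. Woo and A. Neumaier, On graphs whose smallest eigenvalue is at least $-1-\sqrt2$, \emph{Linear Algebra Appl.} 226--228 (1995), 577--591.
\bibitem{YK} J.Y. Yang and J.H. Koolen, On the order of regular graphs with fixed second largest eigenvalue, arXiv:1809.01888.
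\bibitem{YGRYK} Q. Yang, B. Gebremichel, M.U. Rehman, J.Y. Yang and J.H. Koolen, Sesqui-regular graphs with smallest eigenvalue at least $-3$, arXiv:2109.03491.
\end{thebibliography}
\end{document}
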